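\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\Su}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\gr}{\nabla_{\e_n}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The Cosserat vector of a brittle thin film]
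{The Cosserat vector of a brittle thin film:\\ integral representation and nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\Gamma$-limit of heterogeneous thin films with cracks as a function of the deformation and of the whole Cosserat vector. The surface energy may depend on the position, on the crack opening and on the normal. Bulk and surface terms do not interact when the rescaled cost $\kappa$ of horizontal cracks satisfies $1\ll\kappa\ll\e^{-p}$, where $\e$ is the thickness and $p$ the growth exponent, and both bounds are optimal. We also prove a conjecture of Bouchitt\'e, Fonseca and Mascarenhas: the limit can be nonlocal in the thickness variable for a homogeneous material. This happens for every nondegenerate isotropic single-well energy with $p$-growth.

\medskip
\noindent{\sc Keywords:} Dimension reduction, $\Gamma$-convergence, Cosserat vector, free discontinuity problems, equi-integrability, nonlocality.

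\medskip
\noindent{\sc 2020 Mathematics Subject Classification:} 74K35, 49J45, 49Q20, 74R10.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In the approach of Le Dret and Raoult \cite{LDR}, a membrane is the $\Gamma$-limit, as $\e\to0$, of an elastic body occupying $\om\times(-\e/2,\e/2)$, where $\om\subset\R^2$ is open and bounded. Dilating the third variable and dividing by the thickness turns the stored energy into
\begin{equation}\label{Sobolev}
\int_\Om W_\e\Big(x,\nabla_\al u\Big|\frac1\e\nabla_3u\Big)dx,\qquad \Om:=\om\times I,\quad I:=(-1/2,1/2).
\end{equation}
Here $\nabla_\al$ is the gradient in $x_\al:=(x_1,x_2)$, and $W_\e$ has growth and coercivity of order $p\in(1,+\infty)$. A sequence $\{u_\e\}$ with bounded energy produces two limit fields. One is the deformation $u$, which does not depend on $x_3$. The other is the weak limit $b$ of $\e^{-1}\nabla_3u_\e$, the {\it Cosserat vector}, which does.

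The limit of (\ref{Sobolev}) as a function of $u$ alone was found for general $W_\e$ in \cite{BFF}. The {\it bending moment} $\overline b=\int_Ib\,dx_3$ was included in \cite{BFM1}, and for general $W_\e$ in \cite{Bab}. For a homogeneous density $W_\e(x,\xi)=W(\xi)$, Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM2} obtained the limit as a function of $(u,b)$. Their integrand depends on the whole profile $b(x_\al,\cdot)$, and they conjectured that the limit is in general {\it nonlocal}, that is, not an integral over $\Om$ of a function of $(\nabla_\al u,b(x))$. The question is recorded as open in \cite{KR,KK} and, to our knowledge, it has remained so. Nonlocality has been proved when a second length scale is built into the energy, either by a higher order term \cite{DMFL} or by periodic heterogeneities \cite{KK}.\\

If the film can break, $u$ is a (generalized) special function of bounded variation, and one adds to (\ref{Sobolev}) an energy carried by the jump set,
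\begin{equation}\label{surface}
\int_{S_u}g_\e(x,[u],\nu_u)\,d\HH^2,\qquad g_\e(x,\zeta,\nu)\ \text{ of order }\ |(\nu_\al|\kappa_\e\nu_3)|.
\end{equation}
Before rescaling, $\e\kappa_\e$ is the ratio between the toughness for horizontal cracks (delamination) and the toughness for vertical ones. Babadjian \cite[Theorem 6.1]{Bab} treated Griffith's energy $g_\e=|(\nu_\al|\nu_3/\e)|$. He proved that the $\Gamma$-limit in the variables $(u,\overline b)$ is the Sobolev limit plus the length of the crack, and he suggested that more general surface energies could be allowed. Surface energies that grow linearly in the opening had been studied in \cite{BraFo}. More recent works \cite{ARS,MR} deal with homogeneous densities under determinant constraints, with $\kappa_\e=1/\e$ and without Cosserat vector. On a fixed domain, the separation of bulk and surface effects is due to \cite{BDV,GP} and, in great generality, to Cagnetti, Dal Maso, Scardia and Zeppieri \cite{CDSZ}.\\

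Our main result, Theorem \ref{main}, improves \cite[Theorem 6.1]{Bab} in three respects. The bending moment is replaced by the full Cosserat vector. The surface density ranges over the thin film version of the whole class of \cite{CDSZ}. Finally, $\kappa_\e$ is only required to satisfy
\begin{equation}\label{range0}
1\ll\kappa_\e\ll\e^{-p}.
\end{equation}
Up to a subsequence, the $\Gamma$-limit is
$$\int_\om\W\big(x_\al,\nabla_\al u,b(x_\al,\cdot)\big)\,dx_\al+\int_{S_u}g(x_\al,[u],\nu_u)\,d\HH^1,$$
where $\W$ is computed from $W_\e$ alone and $g$ from $g_\e$ alone. The statement fails at both ends of (\ref{range0}), see Proposition \ref{sharp}.

We then show that the dependence of $\W$ on the whole profile cannot be avoided. Theorem \ref{threewell} proves the conjecture of \cite{BFM2} for every $p>1$. Theorem \ref{onewell} shows that no exotic density is needed: the limit is nonlocal for $\dist^2(\cdot,SO(3))$ and for every nondegenerate isotropic single-well energy with $p$-growth. The same holds for anisotropic ones, unless a certain $3\times3$ matrix built from the elastic moduli is a multiple of the identity. We do not decide that exceptional case, and we do not identify the limit outside (\ref{range0}). As in \cite{Bab}, the $p$-growth assumption excludes determinant constraints.\\

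Section \ref{notation} fixes the assumptions. In section \ref{structure} we prove a decomposition lemma for scaled gradients which does not require the cracks to be small. Section \ref{sobolev} treats the Sobolev problem by convex duality. The main theorem and its optimality are proved in section \ref{gsbv}, and nonlocality in section \ref{nonlocal}. In section \ref{moment} we recover the models without the full Cosserat vector.

\section{Notations and preliminaries}\label{notation}

\noindent A matrix $\xi\in\R^{3\times3}$ is written $(\xi_1|\xi_2|\xi_3)=(\xi_\al|\xi_3)$, and $B'(x_0,\rho)$ is an open disc in $\R^2$. The letter $c$ denotes constants that may change from line to line. The space $L^0$ of measurable maps carries the convergence in measure, and $L^p_s$, $L^p_w$ stand for $L^p$ with its strong and weak convergence.

For the spaces $SBV$ and $GSBV$ we refer to \cite{AFP} and \cite[Section 2]{CDSZ}. The superscript $p$ means that the approximate gradient $\nabla u$ is in $L^p$ and that the jump set $S_u$ has finite measure. We write $\nu_u$ for the normal, $u^\pm$ for the traces and $[u]:=u^+-u^-$. Functions on $\om$ are identified with functions on $\Om$ that do not depend on $x_3$.

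We use two slicing properties of a map $w\in SBV^p(A\times I;\R^3)$, with $A\subset\R^2$ open. For a.e.\ $t$, the section $w(\cdot,t)$ is in $SBV^p(A;\R^3)$ and has gradient $\nabla_\al w(\cdot,t)$. For $x_\al$ outside a Borel set $P(w)$, the map $w(x_\al,\cdot)$ is absolutely continuous with derivative $\nabla_3w(x_\al,\cdot)$. Moreover
\begin{equation}\label{slicing}
\int_I\HH^1(S_{w(\cdot,t)})\,dt\le\HH^2(S_w),\qquad \LL^2(P(w))\le\int_{S_w}|(\nu_w)_3|\,d\HH^2.
\end{equation}

We fix a $1$-Lipschitz map $T\in C^1_c(\R^3;\R^3)$ with $|T|\le2$, $T(s)=s$ for $|s|\le1$ and $T(s)=0$ for $|s|\ge4$, and we set $T_\lambda(s):=\lambda T(s/\lambda)$. Recall that $GSBV^p$ is a vector space and that $T_\lambda$ maps it into $SBV^p\cap L^\infty$.

Throughout the paper $\e_n\searrow0$, $\kappa_n\ge1$, and
$$\gr u:=\Big(\nabla_\al u\Big|\frac1{\e_n}\nabla_3u\Big),\qquad|\nu|_n:=|(\nu_\al|\kappa_n\nu_3)|.$$
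The bulk densities $W_n:\Om\times\R^{3\times3}\to[0,+\infty)$ are Carath\'eodory functions with
\begin{equation}\label{W}
\beta'|\xi|^p-\beta\le W_n(x,\xi)\le\beta(1+|\xi|^p).
\end{equation}
The surface densities $g_n:\Om\times(\R^3\setminus\{0\})\times\mathbb S^2\to[0,+\infty)$ are Borel functions with $g_n(x,\zeta,\nu)=g_n(x,-\zeta,-\nu)$ and
\begin{gather}
\beta'|\nu|_n\le g_n(x,\zeta,\nu)\le\beta(1+|\zeta|)|\nu|_n,\label{g1}\\
g_n(x,\zeta',\nu)\le\big(1+\varpi(|\zeta-\zeta'|)\big)g_n(x,\zeta,\nu)\quad\text{if }|\zeta-\zeta'|\le1,\label{g2}\\
g_n(x,\zeta',\nu)\le
\begin{cases}\gamma\,g_n(x,\zeta,\nu)&\text{if }|\zeta'|\le|\zeta|,\\
g_n(x,\zeta,\nu)&\text{if }\gamma|\zeta'|\le|\zeta|.\end{cases}\label{g3}
\end{gather}
Here $0<\beta'\le\beta$ and $\gamma\ge1$ are constants, and $\varpi:[0,1]\to[0,+\infty)$ is nondecreasing with $\varpi(0^+)=0$. These are the conditions of \cite{CDSZ}, with the weight $|\nu|_n$ added. For $A\subset\om$ we put
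$$\E_n(u,A):=\int_{A\times I}W_n(x,\gr u)\,dx,\qquad\Su_n(u,A):=\int_{S_u\cap(A\times I)}g_n(x,[u],\nu_u)\,d\HH^2.$$

All $\Gamma$-limits are sequential. By (\ref{W}), a bound on the energy confines $\e_n^{-1}\nabla_3u_n$ to a ball of $L^p$, where weak convergence is metrizable. Hence diagonal arguments are allowed and $\Gamma$-upper limits are sequentially lower semicontinuous. For the same reason, to prove an upper bound it suffices to prove it along some subsequence of an arbitrary subsequence (see \cite[Chapter 8]{DM}).

\section{Structure of scaled gradients in the presence of cracks}\label{structure}

\noindent Given $b\in L^p(\Om;\R^3)$, we call {\it $b$-corrector} a sequence of Lipschitz maps $\varphi_n:\Om\to\R^3$ such that
$$\varphi_n\to0\text{ uniformly},\qquad\e_n^{-1}\nabla_3\varphi_n\wto b\text{ in }L^p,\qquad\{|\gr\varphi_n|^p\}\text{ is equi-integrable}.$$
The next theorem extends the decomposition lemmas of \cite{BF,BZ} and \cite[Theorem 4.1]{Bab}. The last one assumes that $\int_{S_{u_n}}|(\nu_\al|\nu_3/\e_n)|\,d\HH^2\to0$. Here vertical cracks may persist and $\nu_3$ carries no weight. We use truncation by maximal functions, as in \cite{A,FMP,K,L} on a fixed domain, but we treat the horizontal and the vertical directions separately.

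\begin{thm}\label{decomp}
Let $\{u_n\}\subset GSBV^p(\Om;\R^3)$ satisfy
\begin{equation}\label{bounds}
\sup_n\Big\{\int_\Om|\gr u_n|^pdx+\HH^2(S_{u_n})\Big\}<+\infty,\qquad\int_{S_{u_n}}|(\nu_{u_n})_3|\,d\HH^2\to0.
\end{equation}
Assume that $u_n\to u$ in measure and $\e_n^{-1}\nabla_3u_n\wto b$ in $L^p(\Om;\R^3)$. Then $u\in GSBV^p(\om;\R^3)$ and, along a subsequence, there is a $b$-corrector $\{\varphi_n\}$ such that
$$\LL^3(\{u_n\ne u+\varphi_n\})\to0.$$
\end{thm}

\begin{proof}
{\bf Step 1.} We first make the jumps small. Ambrosio's compactness theorem \cite[Theorems 4.7 and 4.8]{AFP}, applied to $T_\lambda(u_n)$ for every $\lambda$, gives $u\in GSBV^p(\Om;\R^3)$. By (\ref{bounds}) we have $|D_3T_\lambda(u_n)|(\Om)\to0$, so $u$ does not depend on $x_3$.

Choose $\delta_n\searrow0$ with $\LL^3(\{|u_n-u|>\delta_n\})\to0$, and $\chi_n\in C_c^\infty(\om;[0,1])$ with $|\nabla\chi_n|\le1/\delta_n$ and $\LL^2(\om\cap\{\chi_n\ne1\})\to0$. Set
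$$w_n:=\chi_nT_{\delta_n}(u_n-u),$$
extended by zero to $\R^2\times I$. These $SBV^p$ maps still satisfy (\ref{bounds}). Moreover $|w_n|\le2\delta_n$, and $w_n=u_n-u$ in $\Om$ outside a set of vanishing measure. We choose representatives that are absolutely continuous in $x_3$ for $x_\al\notin P(w_n)$.\\

{\bf Step 2.} We prove a Lipschitz estimate on a large set. Let $M_\al$ be the maximal operator in $x_\al$, for fixed $x_3$. Let $M_3$ be the noncentered maximal operator over subintervals of $I$, for fixed $x_\al$. Define
\begin{align*}
f_n&:=M_3M_\al|\nabla_\al w_n|+\e_n^{-1}M_3|\nabla_3w_n|,\\
Z_n&:=\{(x_\al,t):M_\al|D^sw_n(\cdot,t)|(x_\al)>1\}.
\end{align*}
Since $p>1$, $\{f_n\}$ is bounded in $L^p$. The weak $(1,1)$ inequality and (\ref{slicing}) give $\LL^3(Z_n)\le c\,\delta_n\HH^2(S_{w_n})\to0$. Any $v\in BV(\R^2;\R^3)$ satisfies
$$|v(x_\al)-v(y_\al)|\le c|x_\al-y_\al|\big(M_\al|Dv|(x_\al)+M_\al|Dv|(y_\al)\big)$$
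at its Lebesgue points (see the proof of \cite[Theorem 5.34]{AFP}). After adding a negligible set to $Z_n$, we therefore have, for $(x_\al,t),(y_\al,t)\notin Z_n$,
\begin{multline}\label{horiz}
|w_n(x_\al,t)-w_n(y_\al,t)|\\
\le c|x_\al-y_\al|\big(2+M_\al|\nabla_\al w_n|(x_\al,t)+M_\al|\nabla_\al w_n|(y_\al,t)\big).
\end{multline}
Let $X_n:=(P(w_n)\times I)\cup\{M_3\mathbf 1_{Z_n}>1/4\}$. Then $\LL^3(X_n)\to0$, by (\ref{slicing}), (\ref{bounds}) and the weak $(1,1)$ inequality.

Let $\lambda\ge1$, let $x,y\in\{f_n\le\lambda\}\setminus X_n$, and let $J\subset I$ be a nondegenerate interval containing $x_3$ and $y_3$. For at least half of the $t\in J$, neither $(x_\al,t)$ nor $(y_\al,t)$ lies in $Z_n$. The sum of the two maximal functions in (\ref{horiz}) has mean at most $2\lambda$ on $J$, so it is at most $4\lambda$ for one such $t$. We join $x$ to $y$ through $(x_\al,t)$ and $(y_\al,t)$. Each vertical segment contributes at most $\lambda\e_n\LL^1(J)$. Shrinking $J$, we obtain
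\begin{equation}\label{lip}
|w_n(x)-w_n(y)|\le c\lambda\big(|x_\al-y_\al|+\e_n|x_3-y_3|\big).
\end{equation}

{\bf Step 3.} Along a subsequence there are $\lambda_n\to+\infty$ such that $\{\min(f_n,\lambda_n)^p\}$ is equi-integrable in $\Om$ (see \cite{FMP} or \cite[Lemma 2.31]{FL}). This property survives if we decrease $\lambda_n$, so we may also assume that $\lambda_n^p\LL^3(X_n)\to0$.

Restrict $w_n$ to $G_n:=\{f_n\le\lambda_n\}\setminus X_n$. Extend its components by McShane's lemma for the distance in (\ref{lip}), and compose with $T_{2\delta_n}$. The resulting map $\varphi_n$ equals $w_n$ on $G_n$ and satisfies $|\varphi_n|\le4\delta_n$ and $|\gr\varphi_n|\le c\lambda_n$. Almost everywhere on $G_n$ we have $|\gr\varphi_n|=|\gr w_n|\le f_n$. Thus
$$|\gr\varphi_n|\le c\min(f_n,\lambda_n)+c\lambda_n\mathbf 1_{X_n},$$
and the $p$-th power of the right hand side is equi-integrable. Since $\LL^3(\Om\setminus G_n)\to0$, we get $\LL^3(\{u_n\ne u+\varphi_n\})\to0$. Finally, $\e_n^{-1}\nabla_3(u_n-\varphi_n)$ is bounded in $L^p$ and vanishes a.e.\ outside this set, so it tends weakly to zero.
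\end{proof}

\section{Integral representation in Sobolev spaces involving the Cosserat vector}\label{sobolev}

\noindent Define $\J_n(u,b):=\E_n(u,\om)$ if $u\in W^{1,p}(\Om;\R^3)$ and $b=\e_n^{-1}\nabla_3u$, and $\J_n(u,b):=+\infty$ otherwise. We start from a theorem of Braides, Fonseca and Francfort \cite[Theorem 2.5]{BFF}, in which $b$ does not appear.

\begin{thm}\label{bff}
Under (\ref{W}) there are a subsequence and a Carath\'eodory function $\widehat W:\om\times\R^{3\times2}\to[0,+\infty)$ with the following property. For every open $A\subset\om$, the restriction of $\E_n(\cdot,A)$ to $W^{1,p}(A\times I;\R^3)$ $\Gamma$-converges in $L^p_s$, at every $u\in W^{1,p}(A;\R^3)$, to $\int_A\widehat W(x_\al,\nabla_\al u)\,dx_\al$.
\end{thm}

Let $\Sigma$ be the countable set of step functions $\sigma:I\to\mathbb Q^3$ with rational breakpoints. Up to an additive constant, Theorem \ref{bff} applies to
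$$W_n(x,\xi)-\sigma(x_3)\cdot\xi_3.$$
We pass to a subsequence that works for all $\sigma\in\Sigma$ and call $\widehat W_\sigma$ the limit densities. For $F\in\R^{3\times2}$ and $z\in L^p(I;\R^3)$ we set
\begin{equation}\label{defW}
\W(x_\al,F,z):=\sup_{\sigma\in\Sigma}\Big\{\widehat W_\sigma(x_\al,F)+\int_I\sigma\cdot z\,dx_3\Big\}.
\end{equation}
Test the $\Gamma$-limits with $Fx_\al+\e_n\int_0^{x_3}z$, first for $(F,z)$ in a countable dense set. For a.e.\ $x_\al$ and all $(F,z)$ this gives
\begin{equation}\label{growth}
0\le\widehat W_0(x_\al,F)\le\W(x_\al,F,z)\le\beta\int_I\big(1+|(F|z)|^p\big)dx_3.
\end{equation}
As $\Gamma$-limits are lower semicontinuous, each $\widehat W_\sigma(x_\al,\cdot)$ is quasiconvex, hence rank one convex. Therefore, for a.e.\ $x_\al$,
\begin{equation}\label{convex}
\W(x_\al,\cdot,\cdot)\text{ is convex on the segment }[(F,z),(F',z')]\text{ if }{\rm rank}(F-F')\le1.
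\end{equation}
By (\ref{growth}) and (\ref{convex}), $\W(x_\al,\cdot,\cdot)$ is locally Lipschitz, so $\W$ is a Carath\'eodory function. We write $\W(x_\al,\nabla_\al u,b)$ for $\W(x_\al,\nabla_\al u(x_\al),b(x_\al,\cdot))$.

\begin{thm}\label{sob}
Along this subsequence, $\J_n$ $\Gamma$-converges in $L^p_s(\Om;\R^3)\times L^p_w(\Om;\R^3)$ to
$$\J(u,b):=\begin{cases}\displaystyle\int_\om\W(x_\al,\nabla_\al u,b)\,dx_\al&\text{if }u\in W^{1,p}(\om;\R^3),\\+\infty&\text{otherwise.}\end{cases}$$
\end{thm}

\begin{proof}
{\bf The lower bound.} Let $(u_n,b_n)\to(u,b)$ with bounded energy, so that $u\in W^{1,p}(\om;\R^3)$. Enumerate $\Sigma=\{\sigma_i\}$ and set $h_i:=\widehat W_{\sigma_i}(\cdot,\nabla_\al u)+\int_I\sigma_i\cdot b\,dx_3\in L^1(\om)$. If $A_1,\dots,A_k$ are disjoint open subsets of an open set $A\subset\om$, Theorem \ref{bff} and $W_n\ge0$ give
$$\liminf_n\E_n(u_n,A)\ge\sum_{i\le k}\int_{A_i}h_i\,dx_\al.$$
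Every finite measurable partition of $A$ can be approximated in measure by disjoint open sets. So the left hand side is at least $\int_A\max_{i\le k}h_i\,dx_\al$, and by monotone convergence
\begin{equation}\label{lowA}
\liminf_n\E_n(u_n,A)\ge\int_A\W(x_\al,\nabla_\al u,b)\,dx_\al.
\end{equation}

{\bf The upper bound.} Fix $u\in W^{1,p}(\om;\R^3)$. For each $\sigma\in\Sigma$, take a recovery sequence for $\int_\om\widehat W_\sigma(x_\al,\nabla_\al u)\,dx_\al$ and apply Theorem \ref{decomp} to it. Along a diagonal subsequence we obtain fields $b^\sigma$ and $b^\sigma$-correctors $\{\varphi_n^\sigma\}$. The maps $u+\varphi^\sigma_n$ still form a recovery sequence, by equi-integrability and because $W_n-\sigma\cdot\xi_3$ is bounded from below. We may assume that
$$\int_IW_n\big(x,\gr(u+\varphi_n^\sigma)\big)dx_3\wto e^\sigma\quad\text{in }L^1(\om).$$
The integral of $e^\sigma-\int_I\sigma\cdot b^\sigma dx_3-\widehat W_\sigma(\cdot,\nabla_\al u)$ is nonnegative on every open set and is zero on $\om$. Using also (\ref{W}), we find that a.e.\ in $\om$
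\begin{equation}\label{esigma}
e^\sigma-\int_I\sigma\cdot b^\sigma dx_3=\widehat W_\sigma(\cdot,\nabla_\al u),\qquad e^\sigma\ge\beta'\int_I|b^\sigma|^pdx_3-\beta.
\end{equation}

Let $\Phi(b)$ be the $\Gamma$-upper limit of $\J_n$ at $(u,b)$ along this subsequence. We claim that
\begin{equation}\label{patch}
\Phi\Big(\sum_\sigma\theta_\sigma b^\sigma\Big)\le\int_\om\sum_\sigma\theta_\sigma e^\sigma dx_\al
\end{equation}
for every finite family of measurable functions $\theta_\sigma:\om\to[0,1]$ with sum $1$. Such a family is a weak* limit of families of characteristic functions of partitions. By lower semicontinuity we may thus assume that $\theta_\sigma=\mathbf 1_{E_\sigma}$. Take compact sets $K_\sigma\subset E_\sigma$ and $\chi_\sigma\in C_c^\infty(\om;[0,1])$ with disjoint supports and $\chi_\sigma=1$ on $K_\sigma$. Testing with $u+\sum_\sigma\chi_\sigma\varphi_n^\sigma$ gives
\begin{multline*}
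\Phi\Big(\sum_\sigma\chi_\sigma b^\sigma\Big)\le\sum_\sigma\int_{K_\sigma}e^\sigma dx_\al\\
+c\sup_n\int_{(\om\setminus\bigcup K_\sigma)\times I}\Big(1+|\nabla_\al u|^p+\sum_\sigma|\gr\varphi^\sigma_n|^p\Big)dx.
\end{multline*}
The last term tends to zero as $\LL^2(E_\sigma\setminus K_\sigma)\to0$, and (\ref{patch}) follows.

The pairs $(\sum\theta_\sigma b^\sigma,t)$ with $t\ge\int_\om\sum\theta_\sigma e^\sigma dx_\al$ form a convex subset of $L^p(\Om;\R^3)\times\R$. Its closure is the epigraph of a convex lower semicontinuous function $\Psi$, and $\Phi\le\Psi$ by (\ref{patch}). By (\ref{esigma}) we have $\Psi(b)\ge\beta'\|b\|_p^p-\beta\LL^2(\om)$. The conjugate $\Psi^*$ is then bounded on bounded subsets of $L^{p'}$, hence continuous. In the formula
$$\Psi(b)=\sup_s\Big\{\int_\Om s\cdot b\,dx-\Psi^*(s)\Big\}$$
we may therefore restrict $s$ to the dense set of functions $\sum_\sigma\mathbf 1_{E_\sigma}(x_\al)\sigma(x_3)$, where $\{E_\sigma\}$ is a finite partition of $\om$. For such an $s$, the choice $\theta_\sigma=\mathbf 1_{E_\sigma}$ and (\ref{esigma}) give
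$$-\Psi^*(s)\le\sum_\sigma\int_{E_\sigma}\widehat W_\sigma(x_\al,\nabla_\al u)\,dx_\al.$$
In view of (\ref{defW}), $\Phi(b)\le\Psi(b)\le\J(u,b)$.
\end{proof}

We shall use the theorem in the following localized form.

\begin{proposition}\label{loc}
Let $u\in W^{1,p}(\om;\R^3)$ and $b\in L^p(\Om;\R^3)$. For every $b$-corrector and every measurable $E\subset\om$,
$$\liminf_n\E_n(u+\varphi_n,E)\ge\int_E\W(x_\al,\nabla_\al u,b)\,dx_\al.$$
Along a subsequence of any given subsequence there is a $b$-corrector, which we call optimal, such that $\E_n(u+\varphi_n,E)$ converges to the right hand side for every $E$.
\end{proposition}

\begin{proof}
For open sets the inequality is (\ref{lowA}). It extends to measurable sets by equi-integrability. Applying Theorem \ref{decomp} to a recovery sequence for $\J(u,b)$, we get a corrector for which the convergence holds when $E=\om$. The inequalities for $E$ and $\om\setminus E$ then give the convergence for every $E$.
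\end{proof}

\section{Integral representation in $GSBV$ involving the Cosserat vector}\label{gsbv}

\noindent We now add the surface energy. On $L^0(\Om;\R^3)\times L^p(\Om;\R^3)$ define
$$\G_n(u,b):=\begin{cases}\E_n(u,\om)+\Su_n(u,\om)&\text{if }u\in GSBV^p(\Om;\R^3)\text{ and }b=\e_n^{-1}\nabla_3u,\\+\infty&\text{otherwise.}\end{cases}$$
For $x_0\in\om$, $\zeta\ne0$ and $\nu\in\mathbb S^1$, let $u_{x_0,\zeta,\nu}$ be equal to $\zeta$ where $(x_\al-x_0)\cdot\nu>0$ and to $0$ elsewhere. If $B:=B'(x_0,\rho)\Subset\om$, set
\begin{multline*}
m_n(x_0,\zeta,\nu,\rho):=\inf\big\{\Su_n(v,B):\ v\in SBV^p(B\times I;\R^3),\\
\nabla v=0\text{ a.e.},\ v=u_{x_0,\zeta,\nu}\text{ near }\partial B\times\overline I\big\}.
\end{multline*}

\begin{thm}\label{main}
Assume (\ref{W})--(\ref{g3}) and
\begin{equation}\label{range}
\kappa_n\to+\infty,\qquad\kappa_n\e_n^p\to0.
\end{equation}
Then, along a subsequence, $\G_n$ $\Gamma$-converges in $L^0(\Om;\R^3)\times L^p_w(\Om;\R^3)$ to the functional given by
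$$\G(u,b):=\int_\om\W(x_\al,\nabla_\al u,b)\,dx_\al+\int_{S_u}g(x_\al,[u],\nu_u)\,d\HH^1$$
if $u\in GSBV^p(\om;\R^3)$, and by $\G(u,b):=+\infty$ otherwise. Here $\W$ is the density (\ref{defW}) of the Sobolev problem and, along the subsequence,
\begin{equation}\label{defg}
g(x_0,\zeta,\nu):=\limsup_{\rho\to0}\limsup_{n\to+\infty}\frac{m_n(x_0,\zeta,\nu,\rho)}{2\rho}.
\end{equation}
If $\G(u,b)<+\infty$ and $u\in L^1$, there is a recovery sequence in $SBV^p(\Om;\R^3)$ that converges to $u$ in $L^1$.
\end{thm}

We first select the subsequence and prove a truncation lemma. The two bounds are then Lemmas \ref{upper} and \ref{lower}. In both, the bulk term is reduced to Proposition \ref{loc} by Alberti's Lusin type theorem \cite{Al}: given a measurable field $F:\om\to\R^{3\times2}$, there are compact sets $K\subset\om$, with $\LL^2(\om\setminus K)$ arbitrarily small, and Lipschitz maps $\tilde u$ such that $\nabla_\al\tilde u=F$ a.e.\ on $K$.

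\subsection{The surface density}

\begin{lemma}\label{cell}
Along a subsequence, $g$ is a Borel function, and $\limsup_n$ may be replaced by $\liminf_n$ in (\ref{defg}). Moreover $\beta'\le g(x_0,\zeta,\nu)=g(x_0,-\zeta,-\nu)\le\beta(1+|\zeta|)$, and $g(x_0,\zeta',\nu)\le\gamma g(x_0,\zeta,\nu)$ if $|\zeta'|\le|\zeta|$.
\end{lemma}

\begin{proof}
If $B'(x_0,\rho)\Subset B'(y_0,r)\Subset\om$ and $|\zeta-\zeta'|\le1$, then
\begin{multline}\label{compare}
m_n(y_0,\zeta',\nu',r)\le\big(1+\varpi(|\zeta-\zeta'|)\big)m_n(x_0,\zeta,\nu,\rho)\\
+c(1+|\zeta'|)\big(r-\rho+r|\nu-\nu'|\big).
\end{multline}
Indeed, take $\theta\in C_c^1(\R^3;[0,1])$ with $\theta(0)=0$ and $\theta(\zeta)=1$. Replace a competitor $v$ on the small disc by $v+\theta(v)(\zeta'-\zeta)$. This changes its jumps by at most $|\zeta-\zeta'|$. Then extend it by $u_{y_0,\zeta',\nu'}$. The additional cracks are vertical, and their length is at most $c(r-\rho+r|\nu-\nu'|)$.

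Choose the subsequence so that $m_n$ converges to some $m$ on a countable dense set $D$ of parameters. The function $m_*(q):=\liminf_{D\ni q'\to q}m(q')$ is lower semicontinuous. Fix $(x_0,\zeta,\nu)$ and omit it from the notation. For $\rho<r$, (\ref{compare}) gives
\begin{align*}
\limsup_nm_n(r)&\le m_*(\rho)+c(1+|\zeta|)(r-\rho),\\
m_*(r)&\le\liminf_nm_n(\rho)+c(1+|\zeta|)(r-\rho).
\end{align*}
Take $\rho=(1-\delta)r$, divide by $2r$, and let $r\to0$ and then $\delta\to0$. We find
$$g=\limsup_{\rho\to0}\frac{m_*(\rho)}{2\rho}=\limsup_{\rho\to0}\liminf_n\frac{m_n(\rho)}{2\rho}.$$
The first expression is a decreasing limit of lower semicontinuous functions, so $g$ is Borel.

The upper bound on $g$ follows by testing with $u_{x_0,\zeta,\nu}$, and the lower bound by slicing in the direction $\nu$. For the symmetry, subtract $\zeta$ from the competitors. For the last inequality, compose them with a linear contraction that maps $\zeta$ to $\zeta'$, and use (\ref{g3}).
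\end{proof}

From now on we work along a subsequence for which Theorem \ref{sob} and Lemma \ref{cell} hold. Further extractions change neither $\W$ nor $g$.

\subsection{A truncation argument}
The following averaging over truncation levels is standard, see \cite[Lemma 6.2]{Bab} and \cite[Section 4]{CDSZ}.

\begin{lemma}\label{trunc}
Let $R>0$, $k\ge1$ and $\lambda_i:=R(2\gamma+4)^i$. For every $n$, every open $A\subset\om$ and every $v\in GSBV^p(A\times I;\R^3)$ there is $i\in\{1,\dots,k\}$ such that
$$\Su_n(T_{\lambda_i}(v),A)\le(1+\gamma/k)\,\Su_n(v,A).$$
\end{lemma}

\begin{proof}
Consider a point of $S_v$ where, say, $|v^+|\ge|v^-|$. If $|v^+|\le\lambda_i$, then $T_{\lambda_i}$ does not change the jump. If $|v^+|\ge\lambda_{i+1}$, then either $|v^-|\ge4\lambda_i$ and the jump disappears, or $|[v]|\ge2\gamma\lambda_i\ge\gamma|[T_{\lambda_i}(v)]|$. By (\ref{g3}), the energy density at this point increases for at most one index $i$, and then by a factor at most $\gamma$. Integrate and average over $i$.
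\end{proof}

\subsection{The upper bound}
We insert almost optimal competitors for $m_n$ in small discs centered on $S_u$. The use of medians and of a covering argument follows the global method of \cite{BFLM}.

\begin{lemma}\label{insert}
Let $u\in SBV^p(\om;\R^3)\cap L^\infty$ and $0<\delta<1/4$. There is $L>0$ with the following property. For $\HH^1$-a.e.\ $x_0\in S_u$ and every small enough disc $B_\rho:=B'(x_0,\rho)$, there are $v_n\in SBV^p(B_\rho\times I;\R^3)$, equal to $u$ near $\partial B_\rho\times\overline I$, such that $\nabla_3v_n=0$, $|v_n|\le L$ and
$$\limsup_n\big\{\E_n(v_n,B_\rho)+\Su_n(v_n,B_\rho)\big\}\le2\rho\big(g(x_0,[u](x_0),\nu_u(x_0))+c\delta\big).$$
The constant $c$ depends on $\|u\|_\infty$, but not on $\delta$, $x_0$ or $\rho$.
\end{lemma}

\begin{proof}
Write $\zeta:=[u](x_0)$ and $\nu:=\nu_u(x_0)$. For $\HH^1$-a.e.\ $x_0\in S_u$ we have $\int_{B_\rho}|\nabla_\al u|^pdx_\al=o(\rho)$, and $S_u$ has the approximate tangent line $\nu^\perp$ at $x_0$. Set
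$$C^\pm:=\{x_\al\in B_\rho:\pm(x_\al-x_0)\cdot\nu>\delta\rho\},\qquad\tau:=\delta^2\rho^{1-1/p}.$$
Then $\HH^1(S_u\cap C^\pm)=o(\rho)$ and $\HH^1(S_u\cap B_\rho\setminus B_{(1-2\delta)\rho})=4\delta\rho+o(\rho)$. By H\"older's inequality, $\int_{B_\rho}|\nabla_\al u|\,dx_\al=o(\tau\rho)$.

Let $a^\pm$ be the vector of the medians of the components of $u$ on $C^\pm$. Then $a^\pm\to u^\pm(x_0)$ as $\rho\to0$. Let $f$ be a component of $u-a^\pm$, truncated at the levels $\pm\tau$. It has median zero on $C^\pm$, so the Poincar\'e inequality in $BV$ gives
$$\int_{C^\pm}|f|\,dx_\al\le c\rho|Df|(C^\pm)=o(\tau\rho^2).$$
Hence the set $E:=\bigcup_\pm C^\pm\cap\{|u-a^\pm|>\tau\}$ has area $o(\rho^2)$. We can thus choose $r\in((1-2\delta)\rho,(1-\delta)\rho)$ with $\HH^1(\partial B_r\cap(E\cup S_u))=o(\rho)$.

By (\ref{compare}) and (\ref{defg}), for small $\rho$,
$$\limsup_nm_n(x_0,a^+-a^-,\nu,r)\le2\rho\big(g(x_0,\zeta,\nu)+c\delta\big).$$
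Take almost optimal competitors and truncate them by Lemma \ref{trunc}, with $R=2\|u\|_\infty+1$ and $k=\lceil1/\delta\rceil$. We obtain competitors $\tilde v_n$ that obey the same estimate with a larger $c$, and that are bounded in terms of $\delta$ and $\|u\|_\infty$ only.

Let $\phi\in C_c^\infty(B_\rho;[0,1])$ satisfy $\phi=1$ on $B_{(1-\delta)\rho}$ and $|\nabla\phi|\le2/(\delta\rho)$. Define
$$v_n:=\begin{cases}a^-+\tilde v_n&\text{if }x_\al\in B_r,\\
u-\phi\,T_\tau(u-a^\pm)&\text{if }x_\al\in C^\pm\setminus B_r,\\
u&\text{elsewhere.}\end{cases}$$
On $\partial B_r\cap C^\pm\setminus(E\cup S_u)$ both traces equal $a^\pm$. So the cracks of $v_n$ over $B_\rho\setminus B_r$ are vertical and have total length at most $c\delta\rho$, and their opening is at most $c$. They cost at most $c\delta\rho$. Finally,
$$\E_n(v_n,B_\rho)\le c\int_{B_\rho}(1+|\nabla_\al u|^p)\,dx_\al+c\rho^2\Big(\frac\tau{\delta\rho}\Big)^p=o(\rho)+c\delta^p\rho.\qedhere$$
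\end{proof}

\begin{lemma}\label{upper}
If $\G(u,b)<+\infty$, there are $u_n\in SBV^p(\Om;\R^3)$ such that $u_n\to u$ in measure, $b_n:=\e_n^{-1}\nabla_3u_n\wto b$ in $L^p$ and $\limsup_n\G_n(u_n,b_n)\le\G(u,b)$. If $u\in L^1$, one can require that $u_n\to u$ in $L^1$.
\end{lemma}

\begin{proof}
As noted in section \ref{notation}, we are free to extract subsequences. Assume first that $u$ is bounded, and fix $\delta\in(0,1/4)$. Choose a compact set $K\subset\om\setminus S_u$ and a Lipschitz map $\tilde u$ with
$$\nabla_\al\tilde u=\nabla_\al u\text{ a.e.\ on }K,\qquad\int_{(\om\setminus K)\times I}(1+|\nabla_\al u|^p+|b|^p)\,dx\le\delta.$$
Let $\{\varphi_n\}$ be an optimal $b$-corrector for $\tilde u$. Then
$$\E_n(u+\varphi_n,K)=\E_n(\tilde u+\varphi_n,K)\to\int_K\W(x_\al,\nabla_\al u,b)\,dx_\al.$$

For $\HH^1$-a.e.\ $x_0\in S_u$ and small $\rho$, the bound of Lemma \ref{insert} is at most $\int_{S_u\cap B_\rho}(g(x_\al,[u],\nu_u)+2c\delta)\,d\HH^1$. By the Vitali--Besicovitch theorem, finitely many such discs $B^i$, with disjoint closures contained in $\om\setminus K$, cover $S_u$ up to a set of length $\delta$. Since $\LL^2(S_u)=0$, we can take their total area smaller than $\delta/(L+\|u\|_\infty)$. Let $v_n^i$ be the corresponding maps.

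Choose $\chi\in C_c^\infty(\om;[0,1])$ equal to $1$ on $K$ and to $0$ near the discs. By equi-integrability, we can take its support so close to $K$ that
$$\sup_n\int_{(\om\setminus K)\times I}|\chi\gr\varphi_n|^pdx\le\delta.$$
Set $u_n:=v_n^i$ in $B^i\times I$ and $u_n:=u+\chi\varphi_n$ elsewhere. Outside the discs, $u_n$ has the same jumps as $u$. Therefore
$$\limsup_n\|u_n-u\|_{L^1}\le\delta,\qquad b_n\wto\chi b,\qquad\limsup_n\G_n(u_n,b_n)\le\G(u,b)+c\delta,$$
with $c$ independent of $\delta$. As $\|\chi b-b\|_p^p\le\delta$, a diagonal argument settles the bounded case.

In general, $T_k(u)\to u$ in measure as $k\to+\infty$, and in $L^1$ if $u\in L^1$. At almost every point, the gradient and the jump of $T_k(u)$ are not larger in norm than those of $u$, and they coincide with them for large $k$. By (\ref{growth}), Lemma \ref{cell} and dominated convergence, $\G(T_k(u),b)\to\G(u,b)$. A second diagonal argument ends the proof.
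\end{proof}

\subsection{The lower bound}
To compare with $m_n$, we have to replace a deformation $w_n$ by a piecewise constant one. The usual tool is the coarea formula, as in \cite{BDV,GP,CDSZ}. Applied directly, it creates cracks with a cost of order $\kappa_n\int|\nabla_3w_n|$, which is controlled only if $\kappa_n\e_n$ is bounded. To cover the whole range (\ref{range}), we first make $w_n$ constant on most vertical fibres.

\begin{lemma}\label{pc}
Assume (\ref{range}) and let $B:=B'(x_0,\rho)\Subset\om$. Let $w_n\in SBV^p(B\times I;\R^3)\cap L^\infty$ be equal to $u_{x_0,\zeta,\nu}$ near $\partial B\times\overline I$, with $\|\gr w_n\|_p$ and $\Su_n(w_n,B)$ bounded. If $0<\tau<\min(1/8,|\zeta|/2)$, then as $n\to+\infty$
$$m_n(x_0,\zeta,\nu,\rho)\le\big(1+\varpi(4\tau)+c\tau\big)\Su_n(w_n,B)+\frac c\tau\int_{B\times I}|\nabla_\al w_n|\,dx+o(1),$$
where $c$ depends only on $\beta$ and $\beta'$.
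\end{lemma}

\begin{proof}
{\bf Step 1.} Write $w:=w_n$ and $U:=(B\times I)\setminus S_w$. Define
$$y(x):=w(x)-\int_IT_{\tau^2}\big(w(x)-w(x_\al,s)\big)\,ds.$$
For a.e.\ $s$ the integrand is an $SBV$ function of $x$. Its jumps have size at most $4\tau^2$ and lie in $S_w\cup(S_{w(\cdot,s)}\times I)$. Integrating in $s$ and using (\ref{slicing}), we see that $y\in BV$, that $|y-w|\le2\tau^2$, and that
\begin{equation}\label{Dalpha}
|D_\al y|(U)\le3\int_{B\times I}|\nabla_\al w|\,dx+8\tau^2\HH^2(S_w).
\end{equation}

Let $P:=P(w)\cup\{x_\al:\int_I|\nabla_3w|\,dx_3>\tau^2\}$. If $x_\al\notin P$, the truncation is inactive and $y(x_\al,\cdot)$ is the constant $\int_Iw(x_\al,s)\,ds$. On every fibre, $y$ is the composition of $w$ with a $2$-Lipschitz $C^1$ map. By slicing,
$$|D_3y|(U)\le2\int_{P\times I}|\nabla_3w|\,dx.$$
By (\ref{slicing}), (\ref{g1}) and Chebyshev's inequality, $\LL^2(P)\le C(\kappa_n^{-1}+\e_n^p)$ with $C$ independent of $n$. H\"older's inequality now gives
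\begin{equation}\label{D3}
\kappa_n|D_3y|(U)\le C\kappa_n\e_n(\kappa_n^{-1}+\e_n^p)^{1-1/p}\le C\big((\kappa_n\e_n^p)^{1/p}+\kappa_n\e_n^p\big)\to0.
\end{equation}

{\bf Step 2.} We apply the coarea formula to each partial derivative of each component $y_i$. It provides $t_i\in(0,\tau)$ such that the sets $E_{i,k}:=\{y_i>t_i+k\tau\}$, $k\in\mathbb Z$, have finite perimeter and
\begin{equation}\label{coarea}
\sum_{i,k}\int_{U\cap\partial^*E_{i,k}}|\nu_{E_{i,k}}|_n\,d\HH^2\le\frac c\tau\big(|D_\al y|(U)+\kappa_n|D_3y|(U)\big).
\end{equation}
These levels divide $\R^3$ into half-open cubes of side $\tau$, and $0$ and $\zeta$ lie in different cubes. Select one point in each cube, choosing $0$ and $\zeta$ in theirs. Let $v(x)$ be the point selected in the cube that contains $y(x)$.

The map $v$ takes finitely many values. Near $\partial B\times\overline I$ we have $v=y=w$, so $v$ is a competitor for $m_n$. Since $|v-w|\le\sqrt3\,\tau+2\tau^2\le2\tau$, conditions (\ref{g1}) and (\ref{g2}) give
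$$\Su_n(v,B)\le\big(1+\varpi(4\tau)\big)\Su_n(w,B)+2\beta\int_{U\cap S_v}|\nu_v|_n\,d\HH^2.$$
The last integral is bounded by the left hand side of (\ref{coarea}). We conclude by (\ref{Dalpha}), (\ref{D3}) and $\beta'\HH^2(S_w)\le\Su_n(w,B)$.
\end{proof}

\begin{lemma}\label{lower}
Assume (\ref{range}). If $u_n\to u$ in measure and $b_n\wto b$ in $L^p$, then $\liminf_n\G_n(u_n,b_n)\ge\G(u,b)$.
\end{lemma}

\begin{proof}
We may assume that $\G_n(u_n,b_n)$ is finite and that $\E_n(u_n,\om)$ and $\Su_n(u_n,\om)$ have finite limits. Since $\kappa_n\to+\infty$, (\ref{bounds}) holds. By Theorem \ref{decomp}, $u\in GSBV^p(\om;\R^3)$ and, along a subsequence, $u_n=u+\varphi_n$ outside a set of vanishing measure, where $\{\varphi_n\}$ is a $b$-corrector.

{\bf The bulk term.} Let $K$ be compact and $\tilde u$ Lipschitz, with $\nabla_\al\tilde u=\nabla_\al u$ a.e.\ on $K$. By equi-integrability and Proposition \ref{loc},
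$$\lim_n\E_n(u_n,\om)\ge\liminf_n\E_n(\tilde u+\varphi_n,K)\ge\int_K\W(x_\al,\nabla_\al u,b)\,dx_\al.$$
It remains to let $\LL^2(\om\setminus K)\to0$.

{\bf The surface term.} We must show that
\begin{equation}\label{lowS}
\liminf_n\Su_n(u_n,\om)\ge\int_{S_u}g(x_\al,[u],\nu_u)\,d\HH^1.
\end{equation}
It is enough to do so when $\{u_n\}$ is bounded in $L^\infty$. Indeed, along a subsequence the index $i$ in Lemma \ref{trunc} does not depend on $n$. The bounded case, applied to $T_{\lambda_i}(u_n)$, then gives
$$\Big(1+\frac\gamma k\Big)\lim_n\Su_n(u_n,\om)\ge\int_{S_u\cap\{|u^+|<R,\,|u^-|<R\}}g(x_\al,[u],\nu_u)\,d\HH^1,$$
and we let $k,R\to+\infty$.

So let $\{u_n\}$ be bounded in $L^\infty$. Along a subsequence that realizes the lower limit, the measures $\Su_n(u_n,\cdot)$ converge weakly* on $\om$ to some $\mu$, and $\int_I|\nabla_\al u_n|\,dx_3\wto h$ in $L^p(\om)$. Let $\theta$ be the density of $\mu$ with respect to $\HH^1\res S_u$. Given $x_0\in S_u$, write $B_\rho:=B'(x_0,\rho)$, $\zeta:=[u](x_0)$, $\nu:=\nu_u(x_0)$ and $u_0:=u_{x_0,\zeta,\nu}$. For $\HH^1$-a.e.\ $x_0\in S_u$, $\theta(x_0)$ is finite and
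\begin{gather*}
\mu(B_\rho)=2\rho\,\theta(x_0)+o(\rho),\qquad\int_{B_\rho}h\,dx_\al=o(\rho),\\
\int_{B_\rho}|u-u^-(x_0)-u_0|\,dx_\al=o(\rho^2).
\end{gather*}
The first relation holds for closed discs too. With $\phi$ as in the proof of Lemma \ref{insert}, set
$$w_n:=\phi\,(u_n-u^-(x_0))+(1-\phi)u_0.$$
Over $B_{(1-\delta)\rho}$, $w_n$ has the same jumps as $u_n$. Over the remaining annulus, its jumps are uniformly bounded and lie in $S_{u_n}\cup(S_{u_0}\times I)$. Hence, for fixed $\delta$,
\begin{gather*}
\limsup_n\Su_n(w_n,B_\rho)\le2\rho\big(\theta(x_0)+c\delta(1+\theta(x_0))\big)+o(\rho),\\
\limsup_n\int_{B_\rho\times I}|\nabla_\al w_n|\,dx=o(\rho).
\end{gather*}
Apply Lemma \ref{pc}, divide by $2\rho$, and let $n\to+\infty$ and then $\rho\to0$. By Lemma \ref{cell},
$$g(x_0,\zeta,\nu)\le\big(1+\varpi(4\tau)+c\tau\big)\big(\theta(x_0)+c\delta(1+\theta(x_0))\big).$$
Letting $\tau,\delta\to0$ we get $g(x_0,\zeta,\nu)\le\theta(x_0)$. Since $\liminf_n\Su_n(u_n,\om)\ge\mu(\om)\ge\int_{S_u}\theta\,d\HH^1$, this proves (\ref{lowS}).
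\end{proof}

Lemmas \ref{upper} and \ref{lower} prove Theorem \ref{main}.

\subsection{Optimality of the range}
If $\kappa_n$ is bounded, the film can split into layers. If $\kappa_n\e_n^p$ does not tend to zero, two staggered cracks can be joined more cheaply by elastic shear than by a horizontal crack.

\begin{proposition}\label{sharp}
If $\sup_n\kappa_n<+\infty$, or if $\inf_n\kappa_n\e_n^p>0$, there are data satisfying (\ref{W})--(\ref{g3}) for which the conclusion of Theorem \ref{main} fails along every subsequence.
\end{proposition}

\begin{proof}
In the first case, whatever the data, $u=e_1\mathbf 1_{\{x_3>0\}}$ has bounded energies $\G_n(u,0)$, while $\G(u,0)=+\infty$.

In the second case let $c_0:=\inf_n\kappa_n\e_n^p$ and $d_n:=\e_n^p/c_0$, so that $\kappa_nd_n\ge1$. Take $\om=(-1/2,1/2)^2$ and $W_n(x,\xi)=|\xi|^p$. Let $g_n=|\nu|_n$ on
$$H_n:=\{x_1=0,\ x_3<0\}\cup\{x_1=d_n,\ x_3>0\},$$
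and $g_n=2|\nu|_n$ elsewhere. Let $u:=\zeta\mathbf 1_{\{x_1>0\}}$.

We claim that $g(x_0,\zeta,e_1)\ge3/2$ for $x_0\in S_u$. Take a competitor for $m_n(x_0,\zeta,e_1,\rho)$. Its energy is at least the integral over $x_2$ of the energies of its sections $\{x_2={\rm const}\}$. Consider a section whose $x_1$-range contains $[0,d_n]$. Almost every horizontal line in it carries a jump. If almost every line of one of the halves $\{\pm x_3>0\}$ has a jump outside $H_n$, the section costs at least $1+1/2$. Otherwise each half contains a set of lines of positive measure that jump only on $H_n$. For $0<x_1<d_n$, the competitor equals $\zeta$ on the lower of these lines and $0$ on the upper ones. Almost every vertical line in this strip then carries a jump, and the section costs at least $2\kappa_nd_n\ge2$. This proves the claim, so $\G(u,0)\ge3/2$.

Now let $\psi(x_3)$ be equal to $1$ for $x_3\le-1/16$, to $0$ for $x_3\ge1/16$, and affine in between. Set $u_n:=\psi(x_3)\zeta$ for $0<x_1<d_n$ and $u_n:=u$ elsewhere. Then $u_n\to u$ in $L^1$, $b_n:=\e_n^{-1}\nabla_3u_n\wto0$ in $L^p$, and
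$$\G_n(u_n,b_n)=\frac54+\frac{8^{p-1}}{c_0}|\zeta|^p.$$
This is less than $3/2$ when $\zeta$ is small.
\end{proof}

\section{Nonlocality with respect to the thickness variable}\label{nonlocal}

\noindent In this section $W_n(x,\xi)=W(\xi)$ is homogeneous, as in \cite{BFM2}. By translation invariance, the $\widehat W_\sigma$ and $\W$ do not depend on $x_\al$. Testing with $Fx_\al+\e_nx_3z$ shows that
\begin{equation}\label{WleW}
\W(F,z)\le W(F|z)\qquad\text{for constant }z\in\R^3.
\end{equation}
Following \cite{KK}, we call $\J$ {\it local} if there is $f:\Om\times\R^{3\times3}\to[0,+\infty]$ such that $\J(u,b)=\int_\Om f(x,\nabla_\al u|b)\,dx$ whenever $\J(u,b)<+\infty$.

Divide $I$ into $k$ equal layers and take $z_1,\dots,z_k\in\R^3$. Let $z^{(1)},\dots,z^{(k)}$ be the profiles obtained by assigning these values to the layers in the $k$ cyclic orders. If $\J$ is local, then
\begin{equation}\label{additive}
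\sum_{j=1}^k\W(0,z^{(j)})=\sum_{j=1}^k\W(0,z_j).
\end{equation}
We shall contradict (\ref{additive}). Since $\G(0,b)=\J(0,b)$, the conclusions apply to $\G$ as well. As in the heterogeneous example of \cite{KK}, the reason is that different layers prefer microstructures which cannot be glued together. Here the microstructures come from the nonconvexity of $W$ alone.

\begin{thm}\label{threewell}
Let $1<p<+\infty$, $A_t:=(te_1|0|t^2e_1+te_2)$ and $W(\xi):=\dist^p(\xi,\{A_{-1},A_0,A_1\})$. Then $\J$ is not local.
\end{thm}

\begin{proof}
We have $A_0=0$ and $(A_1+A_{-1})/2=(0|0|e_1)$, and $(A_1-A_{-1})_\al$ has rank one. By (\ref{convex}) and (\ref{WleW}), $\W(0,0)=\W(0,e_1)=0$. In view of (\ref{additive}), it suffices to prove that $\W(0,z)>0$ for $z:=e_1\mathbf 1_{\{x_3>0\}}$.

Let $Y:=I^3$ and $\sigma:={\rm sign}(x_3)e_1$. We claim that there is $C$ such that
\begin{equation}\label{rigid}
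\int_Y\sigma\cdot\partial_3y\,dx\le\frac14+C\int_YW(\nabla y)\,dx\qquad\text{for all }y\in W^{1,p}(Y;\R^3).
\end{equation}
This is an instance of \v Sver\'ak's rigidity theorem for three matrices (see \cite{M}), which can be checked directly here. The left hand side is at most $c(1+\int_YW(\nabla y)\,dx)$. So if (\ref{rigid}) fails, there are $y^k$ with $\int_YW(\nabla y^k)\,dx\to0$ and $\int_Y\sigma\cdot\partial_3y^kdx\ge1/4$. By Zhang's truncation lemma \cite{Z}, after changing $\nabla y^k$ by a sequence that tends to zero in $L^1$, we may assume that $y^k$ converges weakly* in $W^{1,\infty}$ to some $y$. The Young measure of $\{\nabla y^k\}$ is carried by the three matrices $A_t$. The minor $\xi_{11}\xi_{23}-\xi_{13}\xi_{21}$ is weakly* continuous, which gives $\langle t^2\rangle=\langle t\rangle^2$ for the averages with respect to this measure. Hence it is a Dirac mass and $\nabla y=A_{t(x)}$. Since $\partial_1y_2=\partial_2y_2=0$, the function $t=\partial_3y_2$ depends only on $x_3$. Then $\partial_3t=\partial_3\partial_1y_1=\partial_1(t^2)=0$. So $\nabla y$ is constant and $\int_Y\sigma\cdot\partial_3y\,dx=0$, a contradiction.

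Let $\{\varphi_n\}$ be an optimal $z$-corrector for $u=0$. Tile the plane by squares of side $\e_n$. For each square contained in $\om$, with center $x_0$, apply (\ref{rigid}) to $\e_n^{-1}\varphi_n(x_0+\e_nx_\al,x_3)$. These squares exhaust $\om$ in measure. Summing and passing to the limit, we obtain
$$\frac12=\int_I\sigma\cdot z\,dx_3\le\frac14+C\,\W(0,z).\qedhere$$
\end{proof}

We turn to the usual energies of nonlinear elasticity. Assume that $p\ge2$, that $W$ satisfies (\ref{W}) and is of class $C^2$ near $\Id$, and that for some $c_0>0$
\begin{equation}\label{single}
W(R\xi)=W(\xi)\ \text{ for }R\in SO(3),\quad W(\Id)=0,\quad W(\xi)\ge c_0\dist^2(\xi,SO(3)).
\end{equation}
The quadratic form $Q(E):=D^2W(\Id)[E,E]$ is then positive definite on symmetric matrices. The map
$$N(\xi):=\xi_3-\xi_1\wedge\xi_2$$
vanishes on $SO(3)$ and satisfies $N(R\xi)=RN(\xi)$ for $R\in SO(3)$. For symmetric $E$,
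$$N(\Id+E)=\ell(E)+O(|E|^2),\qquad\ell(E):=(2E_{13},\,2E_{23},\,E_{33}-E_{11}-E_{22}).$$
We define a positive definite symmetric matrix $\mathbb M\in\R^{3\times3}$ by
\begin{equation}\label{defM}
v\cdot\mathbb Mv:=\max_{E=E^T}\{2v\cdot\ell(E)-Q(E)\},\qquad v\in\R^3.
\end{equation}
The maximizer satisfies $\ell(E)=\mathbb Mv$ and $Q(E)=v\cdot\mathbb Mv$.

\begin{thm}\label{onewell}
Under these assumptions, if $\mathbb M$ is not a multiple of the identity, then $\J$ is not local. This is the case whenever $W$ is isotropic.
\end{thm}

\begin{proof}
Let $\Lambda$ be the largest eigenvalue of $\mathbb M$ and $\overline\Lambda:=\frac13\tr\mathbb M<\Lambda$. We compare constant profiles of small length $s$ with profiles that have three mutually orthogonal layers of the same length.\\

{\bf Step 1.} We bound $\W(0,z)$ from above for constant $z$, by folding the film. Set $V(F,v):=\W(F,F_1\wedge F_2+v)$ for $v\in\R^3$. Since $F_1\wedge F_2$ is affine on rank one lines, $V$ has the convexity property (\ref{convex}). Moreover $V(\xi_\al,N(\xi))\le W(\xi)$ by (\ref{WleW}). Suppose that finitely many matrices $\xi^j$ and weights $\theta_j$ are such that $\sum_j\theta_j\delta_{\xi^j_\al}$ is a laminate with barycenter $0$, that is, arises from $\delta_0$ by successive splittings along rank one lines. Then
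\begin{equation}\label{lam}
\W\Big(0,\sum_j\theta_jN(\xi^j)\Big)\le\sum_j\theta_jW(\xi^j).
\end{equation}

Let $e$ be a unit vector with $\mathbb Me=\Lambda e$, and let $E$ be the maximizer in (\ref{defM}) for $v=e$. Let $a$ be a horizontal unit vector orthogonal to $e$. Denote by $D_a$ and $D_e$ the rotations of angle $\pi$ about $a$ and $e$, and let $\mathcal K:=\{\Id,D_a,D_e,D_eD_a\}$. The matrices $\Id_\al$ and $(D_a)_\al$ are rank one connected, with midpoint $a\otimes a_\al$. So are $(D_e)_\al$ and $(D_eD_a)_\al$, with midpoint $-a\otimes a_\al$. Hence the uniform measure on $\{R_\al:R\in\mathcal K\}$ is a laminate with barycenter $0$.

Each $R\in\mathcal K$ satisfies $Re=\pm e$. With the same sign and $t>0$ small, consider the polar decomposition $(\Id\pm tE)_\al=R'_\al U$. Here $R'\in SO(3)$, $U\in\R^{2\times2}$ is symmetric, and both are within $O(t)$ of the identity. The matrix $\xi^R:=R(R')^T(\Id\pm tE)$ satisfies
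$$\xi^R_\al=R_\al U,\qquad N(\xi^R)=t\Lambda e+O(t^2),\qquad W(\xi^R)=\tfrac12\Lambda t^2+o(t^2).$$
Fix $C$ such that the eigenvalues of $U$ are at least $1-Ct$ for both signs. Let $U_0=U,U_1,U_2,U_3$ be the matrices obtained by changing the signs of the eigenvalues of $U$. Splitting one eigenvalue after the other, we see that $(1-Ct)R_\al$ is the barycenter of a laminate on the $R_\al U_i$ that gives weight $1-O(t)$ to $R_\al U$. For $i\ge1$, $R_\al U_i$ can be completed by a third column to a matrix within $O(t)$ of $SO(3)$, for which $N=O(t)$ and $W=O(t^2)$.

We apply (\ref{lam}) to the sixteen matrices thus obtained. We may also multiply all of them on the left by an arbitrary rotation. This gives a number $s=s(t)=\Lambda t+O(t^2)$ such that
\begin{equation}\label{const}
\W(0,z)\le\frac{\Lambda t^2}2+o(t^2)=\frac{s^2}{2\Lambda}+o(s^2)\qquad\text{for all }z\in\R^3\text{ with }|z|=s.
\end{equation}

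{\bf Step 2.} Let $\sigma$ take the values $e_1,e_2,e_3$, in any order, on three equal layers. We prove that, as $s\to0^+$,
\begin{equation}\label{layer}
\W(0,s\sigma)\ge\frac{s^2}{2\overline\Lambda}-o(s^2).
\end{equation}
We may assume that $\W(0,s\sigma)\le s^2/\overline\Lambda$. First, as $t\to0^+$, uniformly in $\xi\in\R^{3\times3}$, $R\in SO(3)$ and $|v|=1$,
\begin{equation}\label{pointwise}
W(\xi)\ge t\,v\cdot N(\xi)-\frac{t^2}2\,v\cdot R\,\mathbb MR^Tv-ct^2|\xi-R|-o(t^2).
\end{equation}
To see this, let $d:=\dist(\xi,SO(3))$. Since $|N(\xi)|\le c(d+d^2)$, (\ref{single}) gives $W(\xi)\ge t|N(\xi)|$ unless $d\le ct$. In the latter case $\xi=R'(\Id+E')$ with $R'\in SO(3)$, $E'$ symmetric and $|E'|=d$. By Taylor's formula and (\ref{defM}),
\begin{align*}
W(\xi)-t\,v\cdot N(\xi)&=\tfrac12Q(E')-t\,(R')^Tv\cdot\ell(E')+o(t^2)\\
&\ge-\tfrac12t^2\,v\cdot R'\mathbb M(R')^Tv+o(t^2).
\end{align*}
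As $|R-R'|\le2|\xi-R|$, (\ref{pointwise}) follows.

Let $\{\varphi_n\}$ be an optimal $s\sigma$-corrector for $u=0$. The rigidity estimate of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM} states that for every $y\in W^{1,2}(Y;\R^3)$ there is $R\in SO(3)$ with
$$\int_Y|\nabla y-R|^2dx\le c\int_Y\dist^2(\nabla y,SO(3))\,dx.$$
We apply it on squares of side $\e_n$, as in the proof of Theorem \ref{threewell}. The part of $\om$ that they do not cover is negligible in the limit, by equi-integrability. We obtain maps $R_n:\om\to SO(3)$, independent of $x_3$, with
$$\limsup_n\int_\Om|\gr\varphi_n-R_n|^2dx\le c\,\W(0,s\sigma)\le cs^2.$$
Because the same rotation serves in the three layers,
$$\int_I\sigma\cdot R_n\mathbb MR_n^T\sigma\,dx_3=\overline\Lambda\qquad\text{in }\om.$$
Next, the sequence
$$2\,\partial_1\varphi_n\wedge\partial_2\varphi_n=\partial_1(\varphi_n\wedge\partial_2\varphi_n)-\partial_2(\varphi_n\wedge\partial_1\varphi_n)$$
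tends to zero in the sense of distributions. It is equi-integrable since $p\ge2$, so it tends to zero weakly in $L^1(\Om)$. Hence $\int_\Om\sigma\cdot N(\gr\varphi_n)\,dx\to s\LL^2(\om)$. Integrating (\ref{pointwise}) with $\xi=\gr\varphi_n$, $R=R_n$ and $v=\sigma$, we obtain
$$\W(0,s\sigma)\ge ts-\tfrac12\overline\Lambda t^2-ct^2s-o(t^2).$$
The choice $t=s/\overline\Lambda$ gives (\ref{layer}). Since $\overline\Lambda<\Lambda$, (\ref{const}) and (\ref{layer}) contradict (\ref{additive}) with $z_j=se_j$ and $s$ small.\\

{\bf Step 3.} If $W$ is isotropic, then $Q(E)=2\mu|E|^2+\lambda(\tr E)^2$ with $\mu>0$ and $2\mu+3\lambda>0$. We have $v\cdot\ell(E)=S:E$ with $S:=v\otimes e_3+e_3\otimes v-v_3\Id$. Therefore
\begin{align*}
v\cdot\mathbb Mv&=\frac1{2\mu}\Big(|S|^2-\frac\lambda{2\mu+3\lambda}(\tr S)^2\Big)\\
&=\frac1{2\mu}\Big(2|v_\al|^2+\Big(3-\frac\lambda{2\mu+3\lambda}\Big)v_3^2\Big).
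\end{align*}
As $\lambda/(2\mu+3\lambda)<1/3$, the matrix $\mathbb M$ is not a multiple of the identity.
\end{proof}

\begin{rmk}
For $W=\dist^2(\cdot,SO(3))$ one finds $\mathbb M={\rm diag}(1,1,3/2)$. To leading order, a constant Cosserat vector of length $s$ then costs at most $s^2/3$, while three orthogonal layers cost at least $3s^2/7$.
\end{rmk}

\section{Case without the full Cosserat vector}\label{moment}

\noindent The coarser models follow from Theorem \ref{main} by minimization. Define
$$W^*(x_\al,F|\overline z):=\inf\Big\{\W(x_\al,F,z):\int_Iz\,dx_3=\overline z\Big\}.$$
Let $\overline\G_n(u,\overline b):=\E_n(u,\om)+\Su_n(u,\om)$ if $u\in GSBV^p(\Om;\R^3)$ and $\overline b=\e_n^{-1}\int_I\nabla_3u\,dx_3$, and $\overline\G_n(u,\overline b):=+\infty$ otherwise.

\begin{thm}\label{bending}
Under the assumptions and along the subsequence of Theorem \ref{main}, $\overline\G_n$ $\Gamma$-converges in $L^0(\Om;\R^3)\times L^p_w(\om;\R^3)$ to the functional equal to
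$$\int_\om W^*(x_\al,\nabla_\al u|\overline b)\,dx_\al+\int_{S_u}g(x_\al,[u],\nu_u)\,d\HH^1$$
for $u\in GSBV^p(\om;\R^3)$, and to $+\infty$ otherwise. If $\overline b$ is not prescribed, the same holds with $\inf_{\overline z}W^*(x_\al,\nabla_\al u|\overline z)$ as bulk density.
\end{thm}

\begin{proof}
A bound on the energy gives weak compactness of $\e_n^{-1}\nabla_3u_n$, and averaging over $I$ is weakly continuous. So the $\Gamma$-limit is $\inf\{\G(u,b):\int_Ib\,dx_3=\overline b\}$. Let $\{z_j\}$ be dense among the profiles with zero mean. Testing with $b=\overline b+\sum_{j\le k}\mathbf 1_{E_j}z_j$, where $\{E_j\}$ is a partition of $\om$, and using (\ref{growth}) and the continuity of $\W$ in $z$, we see that the infimum passes under the integral sign. The proof of the last assertion is the same.
\end{proof}

For $\kappa_n=1/\e_n$ and $g_n=|\nu|_n$, condition (\ref{range}) holds because $p>1$. Testing with $u_{x_0,\zeta,\nu}$ and slicing in the direction $\nu$ give $m_n=2\rho$, so $g=1$. Since recovery sequences can be taken in $SBV^p$ and convergent in $L^1$, Theorem \ref{bending} contains Theorems 6.1 and 7.3 of \cite{Bab}.

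\end{document}
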